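\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.2cm,top=2.5cm,bottom=3.45cm]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage[breaklinks]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\ot\otimes
\let\mc\mathcal
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fd}{fd}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
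\newtheorem{example}[lemma]{Example}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Milnor patching diagrams: a classification and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative square of rings is a Milnor patching diagram if finitely generated projective modules glue over it. We determine all such squares formed by a ring map $R \to R'$ and its localization at a common non-zero-divisor $x$, with no assumption on the rings. Grebennikov did this when $R/(x)$ is a Euclidean domain. The result follows from a criterion valid for arbitrary squares. We also disprove Landsburg's conjecture that every Milnor patching diagram is strong. For principal localization squares over a Noetherian ring we compute the obstruction in $K_0$, and in dimension at most three we determine the strong diagrams.
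\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative and unital. This paper is about gluing projective modules along a commutative square of rings
$$
\mc F = \vcenter{\xymatrix{R \ar[r]^{g_1} \ar[d]^{g_2} & R_1 \ar[d]^{h_1} \\ R_2 \ar[r]^{h_2} & S}}.
$$

\begin{definition}
Let $\psi: R_1 \oplus R_2 \to S$ send $(r_1, r_2)$ to $h_1(r_1) - h_2(r_2)$, and put $C = \coker \psi$. The square is \textit{cartesian} if $(g_1, g_2)$ maps $R$ bijectively onto $\ker\psi$, and \textit{surjective} if $C = 0$.

A \textit{patching datum} $P = (P_1, P_2, \zeta)$ consists of $R_i$-modules $P_i$ and an $S$-isomorphism $\zeta: P_1 \ot_{R_1} S \to P_2 \ot_{R_2} S$. Morphisms are pairs of linear maps compatible with these isomorphisms. A datum is \textit{projective} if both $P_i$ are finitely generated projective. An $R$-module $M$ gives a datum, and a datum $P$ gives an $R$-module of \textit{sections}:
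$$
\FF(M) = (M \ot_R R_1,\, M \ot_R R_2,\, \id), \qquad \GG(P) = \{(p_1, p_2) : \zeta(p_1 \ot 1) = p_2 \ot 1\}.
$$
For $A \in \GL_n(S)$ we write $D(A) = (R_1^n, R_2^n, A)$ and $N(A) = \GG(D(A))$.
\end{definition}

\begin{definition}
The square $\mc F$ is a \textit{Milnor patching diagram} if $\FF$ and $\GG$ restrict to inverse equivalences between finitely generated projective $R$-modules and projective data. It is a \textit{strong} Milnor patching diagram if it is cartesian and
$$
\diag(A, A^{-1}) \in h_1(\GL_{2n}(R_1)) \cdot h_2(\GL_{2n}(R_2)) \quad \text{for all } n \text{ and all } A \in \GL_n(S).
$$
\end{definition}

Milnor's argument \cite[\S 2]{M} shows that the second property implies the first. Our main case is that of a \textit{principal localization square}
$$
\mc F_{loc} = \vcenter{\xymatrix{R \ar[r] \ar[d]^{g} & R_x \ar[d] \\ R' \ar[r] & R'_x}},
$$
in which $x \in R$ is a non-zero-divisor on both $R$ and $R'$. For such a square we always write $Q = R/xR$ and $Q' = R'/xR'$, and $\bar g: Q \to Q'$ is the induced map.

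The Beauville--Laszlo theorem (\cite{BL}, in the form \cite[Theorem 1.3]{G}) says that $\mc F_{loc}$ is a Milnor patching diagram if it is cartesian and surjective, that is, if $\bar g$ is an isomorphism. In the other direction, Landsburg \cite{L} showed that a Milnor patching diagram over a Noetherian ring $R$ is surjective unless $R_\m$ is regular of dimension $2$ for some maximal ideal $\m$.\footnote{Landsburg's theorem, and his conjecture below, are quoted as formulated in \cite[\S\S 2.3, 2.4]{G}.} Grebennikov \cite{G} constructed non-surjective examples and began their classification. He determined the strong diagrams $\mc F_{loc}$ when $Q$ is a Euclidean domain \cite[Theorem 1.7]{G}, and the Milnor patching diagrams $\mc F_{loc}$ when $(R, \m)$ is Noetherian local and $x \in \m \setminus \m^2$ \cite[Corollary 1.8]{G}.

In section \ref{sec:classification} we classify the principal localization Milnor patching diagrams over all rings. Here $\fd$ denotes flat dimension; paragraph \ref{par:epi} recalls an elementary form of condition (1).

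\begin{theorem}
\label{thm:main}
A principal localization square $\mc F_{loc}$ is a Milnor patching diagram if and only if both of the following hold:
\begin{enumerate}
\item $\bar g: Q \to Q'$ is an injective flat epimorphism of rings;
\item $\fd_R (R/I) \le 2$ for every finitely generated ideal $I \subset R$ with $x \in I$ and $IR' = R'$.
\end{enumerate}
\end{theorem}

The Beauville--Laszlo theorem for projective modules is the case $Q' = Q$, where $I = R$ is the only ideal to test. Over a Noetherian ring the answer becomes a list of two local possibilities. We write $\Frac$ for the total ring of fractions.

\begin{corollary}
\label{cor:noeth}
Let $R$ be Noetherian. Then $\mc F_{loc}$ is a Milnor patching diagram if and only if every maximal ideal $\m \ni x$ of $R$ is of one of two types:
\begin{enumerate}
\item[(i)] $Q_\m \to Q'_\m$ is an isomorphism;
\item[(ii)] $R_\m$ is regular of dimension $2$, and $Q'_\m \simeq \Frac(Q_\m)$ as a $Q_\m$-algebra.
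\end{enumerate}
In this case $C \simeq \bigoplus_{\m \in Z} H^2_\m(R)$, where $Z$ is the set of ideals of type (ii). For fixed $R$ and $x$, every set of maximal ideals $\m \ni x$ with $R_\m$ regular of dimension $2$ occurs as $Z$ for some $R'$.
\end{corollary}

Here $Q$ may be singular, reducible or non-reduced, and $Z$ may be infinite. The Euclidean case of \cite{G} is contained in the next statement.

\begin{corollary}
\label{cor:prufer}
Let $Q$ be a Pr\"ufer domain. Then $\mc F_{loc}$ is a Milnor patching diagram if and only if $Q'$ is isomorphic, as a $Q$-algebra, to a ring between $Q$ and $\Frac(Q)$. If $Q$ is a B\'ezout domain, all these diagrams are strong.
\end{corollary}

Theorem \ref{thm:main} comes from a criterion for arbitrary squares, proved in section \ref{sec:general}.

\begin{theorem}
\label{thm:general}
A commutative square $\mc F$ is a Milnor patching diagram if and only if it is cartesian and satisfies two conditions:
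\begin{enumerate}
\item[(G)] for every $A \in \GL_n(S)$ there are $m$ and right invertible matrices $U_i \in \Mat_{n \times m}(R_i)$ with $A\, h_1(U_1) = h_2(U_2)$;
\item[(H)] $\fd_R(R/I) \le 2$ for every finitely generated ideal $I \subset R$ with $IR_1 = R_1$ and $IR_2 = R_2$.
\end{enumerate}
\end{theorem}

Section \ref{sec:strong} concerns Landsburg's conjecture \cite{L92} that every Milnor patching diagram is strong. It holds when all finitely generated projective $R$-modules are free \cite[Lemma 2.7]{G}. We show that it fails in general, even when $Q$ is a Dedekind domain.

\begin{theorem}
\label{thm:counterex}
Let $R = \mathbb R[x, y, z]/(x^2 + y^2 + z^2 - 1)$. The square
$$
\vcenter{\xymatrix{R \ar[r] \ar[d] & R_x \ar[d] \\ R_{1-z} \ar[r] & R_{x(1-z)}}}
$$
is a Milnor patching diagram which is not strong. More precisely, for
$$
A = \begin{pmatrix} x & -y/(1-z) \\ 0 & 1 \end{pmatrix}
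$$
there is no $l \ge 0$ such that $\diag(A, A^{-1}, I_l)$ lies in $\GL_{4+l}(R_x) \cdot \GL_{4+l}(R_{1-z})$.
\end{theorem}

The obstruction lies in $K_0(R)$. For $\m \in Z$ the module $R/\m$ has a finite projective resolution, and so it has a class $[R/\m] \in K_0(R)$.

\begin{theorem}
\label{thm:strong}
Let $R$ be Noetherian, let $\mc F_{loc}$ be a Milnor patching diagram, and let $Z$ be as in corollary \ref{cor:noeth}.
\begin{enumerate}
\item[1.] The classes $\delta(A) = [N(A)] + [N(A^{-1})] - [R^{2n}]$, for $n \ge 1$ and $A \in \GL_n(R'_x)$, generate the same subgroup of $K_0(R)$ as the classes $[R/\m]$, for $\m \in Z$.
\item[2.] If $\mc F_{loc}$ is strong, then
\begin{enumerate}
\item[(a)] $[R/\m] = 0$ in $K_0(R)$ for all $\m \in Z$;
\item[(b)] every invertible $R$-module which becomes free over both $R_x$ and $R'$ is generated by two elements.
\end{enumerate}
If $\dim R \le 3$, then conversely (a) and (b) imply that $\mc F_{loc}$ is strong.
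\item[3.] If $R$ is a finitely generated algebra of dimension $2$ over an algebraically closed field, then $\mc F_{loc}$ is strong if and only if every $\m \in Z$ is generated by two elements.
\end{enumerate}
\end{theorem}

We do not determine the strong diagrams over general Noetherian rings of dimension greater than three. We also leave open whether the conjecture holds for all surjective squares.

\section{Preliminaries}

From now on we omit the maps $g_i$ and $h_i$ from formulas. An equality involving elements of both $R_1$ and $R_2$ is meant in $S$.

\subsection{Projective patching data}

A sequence of data is called exact if both its components are exact. A surjection of projective data splits in each component, so its componentwise kernel is a projective datum. The dual of a projective datum is $P^\vee = (P_1^\vee, P_2^\vee, (\zeta^\vee)^{-1})$. We have $\GG(P) = \Hom(\FF(R), P)$ and $\GG(P^\vee) = \Hom(P, \FF(R))$, and $\GG$ is left exact on short exact sequences of projective data. By definition, for $A, B \in \GL_n(S)$,
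\begin{equation}
\label{eq:coset}
D(A) \simeq D(B) \iff B \in \GL_n(R_2)\, A\, \GL_n(R_1).
\end{equation}

The next lemma is formal, and its first part is a device from \cite[\S 2]{M}. A proof is included in section \ref{sec:appendix} (Appendix).

\begin{lemma}
\label{lem:formal} \;
\begin{enumerate}
\item[1.] Every projective datum is a direct summand of some $D(A)$.
\item[2.] $\mc F$ is a Milnor patching diagram if and only if it is cartesian and every $D(A)$ is a retract of some $\FF(R^m)$. In this case the natural map $\FF\GG(P) \to P$ is an isomorphism for all projective $P$.
\item[3.] A Milnor patching diagram is strong if and only if $N(A) \oplus N(A^{-1}) \simeq R^{2n}$ for all $n$ and all $A \in \GL_n(S)$.
\end{enumerate}
\end{lemma}

\subsection{Dense ideals and torsion modules}

Call an ideal $I \subset R$ \textit{dense} if $IR_1 = R_1$ and $IR_2 = R_2$. Call an $R$-module \textit{torsion} if each of its elements has dense annihilator. A product of two dense ideals is dense, and every dense ideal is a filtered union of finitely generated dense ideals. Hence torsion modules are closed under submodules, quotients, extensions and filtered unions.

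\begin{lemma}
\label{lem:fd}
If (H) holds, then every torsion module has flat dimension at most $2$.
\end{lemma}
\begin{proof}
The bound $\fd \le 2$ is preserved by filtered colimits and extensions. So it passes in turn to $R/I$ for every dense $I$, to finitely generated torsion modules, and to all torsion modules.
\end{proof}

\begin{lemma}
\label{lem:ext}
Let $\mc F$ be cartesian and let $I$ be dense. Then $\Ext^j_R(R/I, R) = 0$ for $j = 0, 1$, and $\Ext^2_R(R/I, R) \simeq \Hom_R(R/I, C)$ naturally in $I$.
\end{lemma}
\begin{proof}
For an $R_i$-module $M$, the group $\Ext^j_R(R/I, M)$ is an $R_i$-module killed by $I$, hence zero. Apply this to the middle terms of the exact sequences
$$
0 \to R \to R_1 \oplus R_2 \to \im\psi \to 0, \qquad 0 \to \im\psi \to S \to C \to 0,
$$
and use the long exact sequences of $\Ext$.
\end{proof}

For $s \in S$ let $J(s) \subset R$ be the annihilator of the class of $s$ in $C$, and let $T(s) = \left(\begin{smallmatrix} 1 & s \\ 0 & 1 \end{smallmatrix}\right)$. The following computation is taken from \cite[Lemma 4.4 and \S 5]{G}, which builds on \cite{L}.

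\begin{lemma}
\label{lem:J}
Let $\mc F$ be cartesian. For every $s \in S$ there is an exact sequence
\begin{equation}
\label{eq:serre}
0 \to R \to N(T(s)) \to J(s) \to 0.
\end{equation}
If (G) holds, then $C$ is torsion.
\end{lemma}
\begin{proof}
A section of $D(T(s))$ is a pair of columns $(a_i, b_i) \in R_i^2$ with $b_1 = b_2$ and $a_1 + s b_1 = a_2$. The first equation says that $b_1$ and $b_2$ come from a unique $b \in R$. The second is solvable exactly when $b \in J(s)$, and for $b = 0$ its solutions form a copy of $R$. This gives \eqref{eq:serre}. Under (G) the sections generate both $R_i^2$, so $J(s)$ is dense.
\end{proof}

\subsection{Flat epimorphisms}
\label{par:epi}

For rings $Q \subset Q'$ and $q \in Q'$ put $(Q : q) = \{a \in Q : aq \in Q\}$. We use one standard fact, \cite[Chapter XI, Theorem 2.1]{St}.

\begin{proposition}
\label{prop:epi}
An inclusion of rings $Q \subset Q'$ is a flat epimorphism if and only if $(Q : q)\,Q' = Q'$ for all $q \in Q'$.
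\end{proposition}

\section{A criterion for arbitrary squares}
\label{sec:general}

Condition (G) says that every $D(A)$ admits a surjection from some $\FF(R^m)$. By lemma \ref{lem:formal}.1 the same is then true for every projective datum.

\begin{proof}[\textbf{Proof of theorem \ref{thm:general}. Necessity.}]
By lemma \ref{lem:formal}.2, a Milnor patching diagram is cartesian and satisfies (G). Let $I = (a_1, \ldots, a_n)$ be dense. The row $a: R^n \to R$ induces a surjection $\FF(R^n) \to \FF(R)$, whose kernel $P$ is a projective datum. By left exactness $\ker a = \GG(P)$, and this module is finitely generated projective. So
\begin{equation}
\label{eq:res}
0 \to \GG(P) \to R^n \to R \to R/I \to 0
\end{equation}
is a projective resolution, and (H) holds.
\end{proof}

For the converse we show that the module of sections has the right base changes, then that it is flat, and finally that it is finitely generated projective. The flatness step replaces the classical fact that reflexive modules over a regular local ring of dimension $2$ are free.

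\begin{proof}[\textbf{Proof of theorem \ref{thm:general}. Sufficiency.}]
We may assume $R \ne 0$. Fix $A \in \GL_n(S)$, and put $P = D(A)$ and $K = \GG(P)$.

\textit{Step 1: the natural map $\FF(K) \to P$ is an isomorphism.} By (G), choose a surjection $\FF(R^a) \to P^\vee$ and a surjection from some $\FF(R^b)$ onto its kernel. Dualizing gives an exact sequence
$$
0 \to P \to \FF(R^a) \to \FF(R^b),
$$
where in each component the image of the last map is a direct summand of constant rank $\rho = a - n$. As the square is cartesian, the last map comes from a matrix $\varphi \in \Mat_{b \times a}(R)$, and $K = \ker \varphi$.

The minors of $\varphi$ of size $\rho + 1$ vanish in $R_1$ and in $R_2$, hence in $R$. The minors $f_1, \ldots, f_t$ of size $\rho$ generate a dense ideal $I$. Over $R_{f_j}$, row and column operations bring $\varphi$ to the form $\left(\begin{smallmatrix} I_\rho & 0 \\ 0 & 0 \end{smallmatrix}\right)$. Thus $K_{f_j}$ is free over $R_{f_j}$, and the map
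$$
K \ot_R R_i \to \ker(\varphi \ot R_i) = P_i
$$
becomes bijective after inverting $f_j$. The $f_j$ generate the unit ideal of $R_i$, so this map is bijective.

\textit{Step 2: $K$ is flat.} For an $R$-module $M$ let $H^p(M)$ be the cohomology of the \v Cech complex
$$
M \xrightarrow{d^0} \bigoplus_j M_{f_j} \xrightarrow{d^1} \bigoplus_{j < k} M_{f_j f_k} \to \cdots \to M_{f_1 \cdots f_t} \xrightarrow{d^t} 0,
$$
with $M$ in degree $0$. Each element of $H^p(M)$ is killed by a power of $I$. Therefore $H^p(M)$ is torsion, and it is zero if $M$ is a module over $R_1$ or $R_2$.

By definition of $K$ there is an exact sequence $0 \to K \to P_1 \oplus P_2 \to Y \to 0$ with $Y \subset S^n$. It gives
$$
H^0(K) = 0, \qquad H^1(K) \simeq H^0(Y) \subset H^0(S^n) = 0.
$$
So $K \simeq \ker d^1$ in the \v Cech complex of $K$. By step 1, the terms $K^p$ of this complex with $p \ge 1$ are flat over $R$.

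We prove that $\ker d^p$ is flat for $1 \le p \le t$ by descending induction. For $p = t$ it equals $K^t$. For $p < t$ consider
$$
0 \to \im d^p \to \ker d^{p+1} \to H^{p+1}(K) \to 0, \qquad 0 \to \ker d^p \to K^p \to \im d^p \to 0.
$$
Both middle terms are flat, and $\fd H^{p+1}(K) \le 2$ by lemma \ref{lem:fd}. The first sequence gives $\fd (\im d^p) \le 1$, and then the second shows that $\ker d^p$ is flat.

\textit{Step 3: $P$ is a retract of some $\FF(R^m)$.} Put $P_S = P_2 \ot_{R_2} S$, and tensor the exact sequence
$$
0 \to \GG(P^\vee) \to P_1^\vee \oplus P_2^\vee \to P_S^\vee
$$
with the flat module $K$. By step 1 the result is the exact sequence
$$
0 \to K \ot_R \GG(P^\vee) \to \End_{R_1}(P_1) \oplus \End_{R_2}(P_2) \to \End_S(P_S),
$$
whose last map is $(u_1, u_2) \mapsto \zeta u_1 \zeta^{-1} - u_2$. Its kernel is $\End(P)$. Hence $\id_P = \sum_{l=1}^m \kappa_l \circ \lambda_l$ for some morphisms $\lambda_l: P \to \FF(R)$ and $\kappa_l: \FF(R) \to P$. This is the required retraction, and lemma \ref{lem:formal}.2 finishes the proof.
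\end{proof}

We also need a more precise form of Landsburg's theorem, which describes the failure of surjectivity.

\begin{proposition}
\label{prop:defect}
Let $\mc F$ be any Milnor patching diagram, and let $Z$ be the set of dense maximal ideals of $R$.
\begin{enumerate}
\item[1.] $\mc F$ is surjective if and only if $Z = \varnothing$.
\item[2.] Let $R$ be Noetherian. Then $R_\m$ is regular of dimension $2$ for all $\m \in Z$. Every finitely generated torsion module has finite length and support in $Z$. Moreover, $C \simeq \bigoplus_{\m \in Z} H^2_\m(R)$, and every $\m \in Z$ equals $J(s)$ for some $s \in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The module $C$ is torsion by lemma \ref{lem:J}, so it vanishes if $Z = \varnothing$. Conversely, let $C = 0$ and let $I$ be a finitely generated dense ideal. By lemma \ref{lem:ext}, the dual of the complex $\GG(P) \to R^n \to R$ from \eqref{eq:res} is exact in all degrees, hence split exact. So is the complex itself, which means $I = R$.

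2. Let $\mathfrak p$ be a dense prime. By (H), the residue field of $R_{\mathfrak p}$ has flat dimension at most $2$, so $R_{\mathfrak p}$ is regular of dimension at most $2$. By lemma \ref{lem:ext} its depth is at least $2$. Thus all dense primes have height $2$. Any prime containing a dense ideal is dense, so all dense primes are maximal. This proves the first two claims.

It follows that $C$ is the direct sum of its $\m$-primary parts, $\m \in Z$. By lemma \ref{lem:ext} such a part is
$$
\varinjlim \Hom_R(R/\m^k, C) \simeq \varinjlim \Ext_R^2(R/\m^k, R) = H^2_\m(R).
$$
Finally, $\Hom_R(R/\m, C) \simeq \Ext^2_R(R/\m, R) \ne 0$, so some element of $C$ has annihilator $\m$.
\end{proof}

\section{Classification of localization Milnor patching diagrams}
\label{sec:classification}

This section contains the proofs of theorem \ref{thm:main} and its two corollaries. The first step removes the matrices from condition (G). It works for any multiplicative set, and zero divisors are allowed.

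\begin{proposition}
\label{prop:loc}
Suppose $R_1 = \Sigma^{-1} R$ and $S = \Sigma^{-1} R_2$ for a multiplicative set $\Sigma \subset R$. Then $\mc F$ is a Milnor patching diagram if and only if it is cartesian, $C$ is torsion, and (H) holds.
\end{proposition}
\begin{proof}
By theorem \ref{thm:general} and lemma \ref{lem:J}, it is enough to derive (G) when $C$ is torsion. So we must show that for $A \in \GL_n(S)$ the sections of $D(A)$ generate both $R_1^n$ and $R_2^n$; finitely many of them will then suffice.

Choose $\sigma \in \Sigma$ and $B \in \Mat_n(R_2)$ with $\sigma A = B$ over $S$. The pairs $(\sigma e_j, B e_j)$ are sections, and their first components generate $R_1^n$. Let $L \subset R_2^n$ be the $R_2$-submodule generated by the second components of all sections. We have just seen that $B R_2^n \subset L$.

Take $w \in R_2^n$. Some dense ideal $I$ kills the classes in $C$ of all entries of $\sigma^{-1} A^{-1} w$. For $a \in I$ write
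$$
a \sigma^{-1} A^{-1} w = v_1 + v_2, \qquad v_i \in R_i^n.
$$
Multiplying by $\sigma A$ shows that $(\sigma v_1,\, a w - B v_2)$ is a section, so $aw \in L$. Since $I R_2 = R_2$, we get $w \in L$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:main}.}]
We translate the three conditions of proposition \ref{prop:loc}. An ideal $I$ is now dense exactly when it contains a power of $x$ and $IR' = R'$. If $x \in I$, this means $IQ' = Q'$.

The square is cartesian if and only if $R_x/R \to R'_x/R'$ is injective. A nonzero kernel would contain a nonzero element killed by $x$, so injectivity can be tested on $x^{-1}R/R$. Thus the square is cartesian if and only if $\bar g$ is injective (see also \cite[Proposition 2.2]{G}). Assume this from now on.

The module $C$ is the cokernel of $R_x/R \to R'_x/R'$. Let $C_k \subset C$ be the image of $x^{-k}R'$. An element of $R_x/R$ whose image lies in $x^{-1}R'/R'$ is killed by $x$, by injectivity. Therefore $r' \mapsto r'/x$ induces an isomorphism
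\begin{equation}
\label{eq:C1}
Q'/Q \simeq C_1.
\end{equation}
Each $C_k/C_{k-1}$ is a quotient of $Q'/Q$, and $C = \bigcup C_k$. So $C$ is torsion if and only if $Q'/Q$ is torsion, that is, if and only if $(Q : q)Q' = Q'$ for all $q \in Q'$. By proposition \ref{prop:epi} this is condition (1).

Clearly (H) implies (2). Conversely, by passing to filtered colimits, (2) gives $\fd (R/I') \le 2$ for every dense ideal $I' \ni x$. If $I$ is any dense ideal, the powers of $x$ define a finite filtration of $R/I$ whose quotients have the form $R/I'$ with $I' \supset I + xR$. So (H) holds.
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:noeth}.}]
Suppose that $\mc F_{loc}$ is a Milnor patching diagram. Then $Q \subset Q'$, and $Q'/Q$ is torsion. Let $\m \ni x$ be maximal. If $\m$ is not dense, it contains no dense ideal, so $(Q'/Q)_\m = 0$ and $\m$ has type (i).

If $\m$ is dense, then $R_\m$ is regular of dimension $2$ by proposition \ref{prop:defect}. So $Q_\m$ is Cohen--Macaulay of dimension $1$. Choose a non-zero-divisor $y$ in its maximal ideal; then $\Frac(Q_\m) = Q_\m[1/y]$. The ideal $yQ_\m$ contains a power of $\m Q_\m$, and $\m Q' = Q'$, so $y$ is a unit of $Q'_\m$. By proposition \ref{prop:defect}, every element of $(Q'/Q)_\m$ is killed by a power of $y$. Hence
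$$
Q'_\m = Q'_\m[1/y] = Q_\m[1/y],
$$
and $\m$ has type (ii). The two types exclude each other, so the two meanings of $Z$ agree. The formula for $C$ now follows from proposition \ref{prop:defect}.

Conversely, suppose that every $\m \ni x$ has type (i) or (ii). Then $\bar g$ is injective, because it is so locally. Let $q \in Q'$. The ideal $(Q : q)_\m$ is the unit ideal for type (i), and it contains a non-zero-divisor of $Q_\m$ for type (ii). In both cases it generates $Q'_\m$, so condition (1) of theorem \ref{thm:main} holds.

Now let $x \in I$ and $IR' = R'$. A maximal ideal $\m \supset I$ satisfies $\m Q'_\m = Q'_\m$, so it is not of type (i). Thus $R_\m$ has global dimension $2$ for every such $\m$, and condition (2) holds.

The ring $R'$ with a prescribed set $Z$ is constructed in section \ref{sec:appendix} (Appendix).
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:prufer}.}]
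Every module $M$ over a Pr\"ufer domain $Q$ has $\fd_Q M \le 1$, so $\fd_R M \le \fd_Q M + \fd_R Q \le 2$. Condition (2) of theorem \ref{thm:main} is therefore automatic.

Let $Q \subset Q' \subset \Frac(Q)$ and $q \in Q'$. The fractional ideal $Q + Qq$ is invertible, with inverse $(Q : q)$. So $1 \in (Q : q) Q'$, and (1) holds. Conversely, assume (1), and let $q \in Q'$. If $aq = 0$ with $0 \ne a \in Q$, then $a$ kills the ideal $(Q : q)q$ of $Q$. This ideal is then zero, and so $qQ' = (Q:q)qQ' = 0$. Hence $Q'$ embeds in $Q' \ot_Q \Frac(Q)$. The latter ring is $\Frac(Q)$, since all the ideals $(Q : q)$ are nonzero.

Now let $Q$ be a B\'ezout domain. We follow the method of \cite[Lemma 4.1]{G}, replacing the Smith normal form by a standard fact: for $r \ge 3$, every unimodular row in $Q^r$ is the first row of a matrix in the elementary group $E_r(Q)$. Indeed, given three entries $a, b, c$ of the row, write $(a, b) = d(a', b')$ with $\alpha a' + \beta b' = 1$. Then
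$$
c = b'(a + \beta c) - a'(b - \alpha c),
$$
so elementary operations replace $c$ by $0$. A unimodular row with a zero entry is elementarily equivalent to $(1, 0, \ldots, 0)$.

Let $r \ge 3$, and let $X \in \Mat_r(R')$ have determinant $x^k$ with $k \ge 1$. Its reduction $\bar X$ is singular over $\Frac(Q)$, so $u \bar X = 0$ for a nonzero row $u$. After scaling, $u$ is a unimodular row over $Q$. Elementary matrices lift to $R$, so some $U \in E_r(R)$ has first row lifting $u$. Then
$$
X = U^{-1} \diag(x, 1, \ldots, 1)\, X', \qquad X' \in \Mat_r(R'), \quad \det X' = x^{k-1}.
$$
By induction $X \in \GL_r(R_x) \GL_r(R')$. Clearing denominators gives $\SL_r(R'_x) \subset \GL_r(R_x) \GL_r(R')$, which settles the strong condition for $n \ge 2$.

For $n = 1$, note that $x$ is a non-zero-divisor generating a prime ideal of $R'$. So every unit of $R'_x$ has the form $x^j v$ with $j \in \mathbb Z$ and $v \in (R')^\times$. The required factorization is $\diag(x^j, x^{-j}) \diag(v, v^{-1})$.
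\end{proof}

\begin{example}
Let $R$ be Noetherian and $R' = R_y$, where $y$ is a non-zero-divisor on $Q$. By corollary \ref{cor:noeth}, the square is a Milnor patching diagram exactly when $R_\m$ is regular of dimension $2$ for every maximal $\m \supset (x, y)$. For $R = k[x, y]$ this is the basic example of \cite{G}. For $R = k[x, y, z]$ the square is cartesian and satisfies (G), but (H) fails.
\end{example}

\begin{example}
Let $V$ be a perfect valuation ring of rank one and characteristic $p$, and let $\varpi \in V$ be a nonzero non-unit. Take $R = W(V)$, $x = p$ and $R' = R[1/[\varpi]]$. Corollary \ref{cor:prufer} says that vector bundles on the punctured spectrum of $R$ extend to $R$. For $R = A_{\inf}$ this recovers a theorem of Kedlaya \cite{K}.
\end{example}

\section{Strong Milnor patching diagrams}
\label{sec:strong}

Throughout this section $R$ is Noetherian, $\mc F_{loc}$ is a Milnor patching diagram, and $S = R'_x$. The counterexample rests on an asymmetry between $A$ and $A^{-1}$: the module $N(A)$ can be free while $N(A^{-1})$ is any of the modules $N(T(s))$.

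\begin{lemma}
\label{lem:asym}
Let $s = t/x^k$ with $t \in R'$, and put $A = \left(\begin{smallmatrix} x^k & -t \\ 0 & 1 \end{smallmatrix}\right)$. Then $N(A) \simeq R^2$ and $N(A^{-1}) \simeq N(T(s))$.
\end{lemma}
\begin{proof}
We have $A = T(-t) \diag(x^k, 1)$ and $A^{-1} = T(s) \diag(x^{-k}, 1)$. Now apply \eqref{eq:coset}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:counterex}.}]
The ring $Q = \mathbb R[y, z]/(y^2 + z^2 - 1)$ is a Dedekind domain, and $Q' = Q_{1-z}$. By corollary \ref{cor:prufer} the square is a Milnor patching diagram.

Put $\m = (x, y, 1 - z)$, $t = y/(1-z)$ and $s = t/x$. Then $\m \subset J(s)$, because
$$
xs = \frac{y}{1-z}, \qquad (1-z)s = \frac{y}{x}, \qquad ys = \frac{1+z}{x} - \frac{x}{1-z}.
$$
In the discrete valuation ring $Q_\m$ the element $y$ has valuation $1$ and $1 - z$ has valuation $2$, so $t \notin Q$. By \eqref{eq:C1} the class of $s$ in $C$ is nonzero. Hence $J(s) = \m$.

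By \eqref{eq:serre}, the rank two projective module $E = N(T(s))$ has a functional $E \to R$ with image $\m$. On real points, $E^\vee$ defines a real vector bundle of rank two on the sphere $\mathbb S^2$, and the functional defines a section of it. This section vanishes only at $(0, 0, 1)$. The zero is nondegenerate, since the two local components of the section generate $\m R_\m$. So the second Stiefel--Whitney class of the bundle is nonzero, and $E$ is not stably free.

The matrix $A$ of the theorem is the one attached to $s = t/x$ in lemma \ref{lem:asym}. If $\diag(A, A^{-1}, I_l)$ factored as in the statement, then by \eqref{eq:coset} the datum $D(\diag(A^{-1}, A, I_l))$ would be isomorphic to $\FF(R^{4+l})$. This would give $E \oplus R^{2+l} \simeq R^{4+l}$, a contradiction.
\end{proof}

Next we show that there are no other obstructions in $K_0$. Let $\Lambda \subset K_0(R)$ be the subgroup generated by the classes $[R/\m]$, $\m \in Z$. For a projective datum $P$ let $\chi(P)$ be the class of $\GG(P)$ in $K_0(R)/\Lambda$.

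\begin{lemma}
\label{lem:additive}
The function $\chi$ is additive on short exact sequences of projective data.
\end{lemma}
\begin{proof}
A short exact sequence $0 \to P' \to P \to P'' \to 0$ gives an exact sequence
$$
0 \to \GG(P') \to \GG(P) \to \GG(P'') \to M \to 0
$$
with $M$ finitely generated. By lemma \ref{lem:formal}.2, $M \ot_R R_i = \coker(P_i \to P''_i) = 0$. So the zeroth Fitting ideal of $M$ is dense, and $M$ is torsion. By proposition \ref{prop:defect}, $M$ has a finite filtration with quotients $R/\m$, $\m \in Z$. Thus $[M] \in \Lambda$.
\end{proof}

\begin{lemma}
\label{lem:elementary}
If $X \in E_r(S)$, then $\chi(D(X)) = \chi(\FF(R^r))$.
\end{lemma}
\begin{proof}
It suffices to prove that $\chi(D(A)) = \chi(D(A'))$ for $A \in \GL_r(S)$ and $A' = A(I_r + s\, e_i e_j^T)$, where $i \ne j$ and $s \in S$. Choose $k$ such that $x^k A$ has entries in $R'$. Put $v = x^k e_i$ and $c = -s x^{-k} e_j^T$, so that
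$$
Av \in (R')^r, \qquad cv = 0, \qquad A' = A(I_r - vc).
$$
Consider $B = \left(\begin{smallmatrix} A & 0 \\ c & 1 \end{smallmatrix}\right) \in \GL_{r+1}(S)$. Projection to the first $r$ coordinates gives an exact sequence
$$
0 \to \FF(R) \to D(B) \to D(A) \to 0.
$$
Also define $\pi_1(w, \lambda) = w - \lambda v$ over $R_x$ and $\pi_2(w, \lambda) = w - \lambda Av$ over $R'$. Then
$$
\pi_2 B(w, \lambda) = Aw - (cw + \lambda) Av = A' \pi_1(w, \lambda).
$$
The kernels of $\pi_1$ and $\pi_2$ are free on $(v, 1)$ and $(Av, 1)$, and $B(v, 1) = (Av, 1)$. So we get a second exact sequence
$$
0 \to \FF(R) \to D(B) \to D(A') \to 0.
$$
Lemma \ref{lem:additive}, applied to both sequences, gives the claim.
\end{proof}

We will use two cancellation theorems. By Bass \cite[Chapter IV, \S 3]{Ba}, over a Noetherian ring of dimension $d$ every stably free module of rank greater than $d$ is free. By Suslin \cite{Su}, the same holds in rank $d$ if the ring is a finitely generated algebra over an algebraically closed field.

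\begin{proof}[\textbf{Proof of theorem \ref{thm:strong}.}]
1. By Whitehead's lemma $\diag(A, A^{-1}) \in E_{2n}(S)$, so $\delta(A) \in \Lambda$ by lemma \ref{lem:elementary}. Conversely, let $\m \in Z$. By proposition \ref{prop:defect} there is $s$ with $J(s) = \m$. For the matrix $A$ of lemma \ref{lem:asym}, the sequence \eqref{eq:serre} gives
\begin{equation}
\label{eq:class}
\delta(A) = [N(T(s))] - [R^2] = -[R/\m].
\end{equation}

2. We use lemma \ref{lem:formal}.3. The invertible modules which become free over $R_x$ and $R'$ are, up to isomorphism, exactly the modules $L = N(u)$ with $u \in S^\times$. Since $\FF$ respects duals, $N(u^{-1}) \simeq L^{-1}$. Any surjection $R^2 \to L$ splits, and its kernel is $L^{-1}$ by taking determinants. So $L \oplus L^{-1} \simeq R^2$ if and only if $L$ is generated by two elements. Thus (b) is equivalent to the strong condition for $n = 1$.

By part 1, condition (a) holds if and only if all the modules $N(A) \oplus N(A^{-1})$ are stably free. So (a) is necessary. If $\dim R \le 3$ and $n \ge 2$, these modules have rank $2n > \dim R$, and then (a) makes them free by Bass's theorem.

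3. Suppose that the square is strong, and let $\m = J(s) \in Z$. By \eqref{eq:class} the module $N(T(s))$ is stably free of rank $2$, hence free by Suslin's theorem. It surjects onto $\m$, so $\m$ has two generators.

Conversely, if $\m \in Z$ has two generators, they form a regular system of parameters of $R_\m$. Their Koszul complex is then a free resolution of $R/\m$, and $[R/\m] = 0$. If this holds for all $\m \in Z$, then by part 1 all the modules $N(A) \oplus N(A^{-1})$ are stably free of rank at least $2$. By the two cancellation theorems they are free.
\end{proof}

\section{Appendix}
\label{sec:appendix}

Here we give the two routine arguments postponed above.

\begin{proof}[\textbf{Proof of lemma \ref{lem:formal}.}]
1. Given a projective datum $P$, choose $P_i'$ with $P_i \oplus P'_i \simeq R_i^n$, for a common $n$. Write a subscript $S$ for base change to $S$. Using $\zeta$, we get
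$$
(P'_1)_S \oplus S^n \simeq (P'_1)_S \oplus (P_2)_S \oplus (P'_2)_S \simeq (P'_1)_S \oplus (P_1)_S \oplus (P'_2)_S \simeq S^n \oplus (P'_2)_S.
$$
So the modules $P'_i \oplus R_i^n$ are the components of a datum. Its direct sum with $P$ has free components of rank $2n$.

2. The square is cartesian exactly when $R = \End(R) \to \End(\FF(R))$ is bijective. By additivity, this is equivalent to $\FF$ being fully faithful on finitely generated projective modules. For a Milnor patching diagram, every $D(A)$ is moreover isomorphic to $\FF(M)$ with $M$ a retract of some $R^m$. This proves necessity.

Conversely, by part 1 the assumptions make every projective datum $P$ a retract of some $\FF(R^m)$. By full faithfulness the corresponding idempotent comes from an idempotent $e \in \Mat_m(R)$, so $P \simeq \FF(eR^m)$. Full faithfulness also gives $M \simeq \Hom(\FF(R), \FF(M)) = \GG\FF(M)$ for finitely generated projective $M$. Hence $\FF\GG(P) \to P$ is an isomorphism as well.

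3. Taking inverses, $\diag(A, A^{-1}) \in \GL_{2n}(R_1) \GL_{2n}(R_2)$ if and only if $\diag(A^{-1}, A) \in \GL_{2n}(R_2) \GL_{2n}(R_1)$. By \eqref{eq:coset} this means $D(A^{-1}) \oplus D(A) \simeq \FF(R^{2n})$. It remains to apply the equivalence $\GG$.
\end{proof}

\begin{proof}[\textbf{Proof of corollary \ref{cor:noeth}. Existence of $R'$.}]
Let $Z$ be a set of maximal ideals $\m \ni x$ with $R_\m$ regular of dimension $2$. Let $W \subset R$ be the set of elements which are non-zero-divisors on $Q$. The ring $Q_k = R/x^kR$ has a finite filtration with quotients isomorphic to $Q$, so it embeds in $W^{-1}Q_k$. Define the subring
$$
B_k = \{b \in W^{-1}Q_k : \mathfrak a b \subset Q_k \text{ for some finite product } \mathfrak a \text{ of ideals from } Z\}.
$$
The module $B_k/Q_k$ is the direct sum of the $\m$-power torsion submodules of $W^{-1}Q_k/Q_k$ over $\m \in Z$. So $(B_k)_\m = (Q_k)_\m$ for every maximal ideal $\m \notin Z$.

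Let $\m \in Z$. Every element of $(W^{-1}Q_k/Q_k)_\m$ is killed by $(x^k, w)$ for some $w \in W$, and this ideal has finite colength in $R_\m$. Therefore $(B_k)_\m = (W^{-1}Q_k)_\m$. The ring $Q_\m$ has depth $1$, so $\m$ is not an associated prime of $Q$, and $W$ meets $\m$ by prime avoidance. It follows that $(B_1)_\m = \Frac(Q_\m)$.

By these local descriptions, the natural maps $B_{k+1} \to B_k$ are surjective and the sequences
$$
0 \to B_k \xrightarrow{\;x\;} B_{k+1} \to B_1 \to 0
$$
are exact, since the same is true for the rings $Q_k$. Put $R' = \varprojlim B_k$. In the limit we obtain an exact sequence $0 \to R' \xrightarrow{x} R' \to B_1 \to 0$. Thus $x$ is a non-zero-divisor on $R'$, and $Q' = B_1$. The ideals of $Z$ have type (ii), and all other maximal ideals containing $x$ have type (i).
\end{proof}

\end{document}
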